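\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\DIV}{\operatorname{Div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}

\title[Asymptotic stability of local Helfrich minimizers: a short proof]
{A short proof of the asymptotic stability of local Helfrich minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canham-Helfrich energy, fluid vesicle, gradient flow, Stokes system,
\L ojasiewicz-Simon inequality, stability}
\subjclass[2020]{Primary: 35Q92; Secondary: 35B35, 35B40, 76D07}

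\begin{document}
\begin{abstract}
Lengeler proved that local minimizers of the Canham-Helfrich energy are
asymptotically stable under relaxational fluid vesicle dynamics. We derive his
theorem directly from local well-posedness and the finite-dimensional
\L ojasiewicz inequality. The argument needs no higher regularity of solutions,
no chart for the constraint manifold, and no formula for the second variation.
\end{abstract}
\maketitle

\section*{Introduction}
The papers \cite{stokes,KL,lengeler} study a closed viscous membrane $\Gamma_t$
which relaxes its bending energy inside a Stokes fluid. The fluid fills a smooth
bounded domain $\Omega\subset\R^3$. Its velocity $u$ is continuous across the
membrane, where we split it as $u=v+w\,\nu_t$ with $v$ tangential and $\nu_t$ the
outer unit normal. The membrane moves with normal velocity $w$, and
\begin{equation}\label{model}
\begin{aligned}
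\Div S&=0,&\Div u&=0&&\text{in }\Omega\setminus\Gamma_t,\\
\DIV\Sigma+[\![S]\!]\nu_t&=G\,\nu_t,\quad&\DIV u&=0&&\text{on }\Gamma_t,\\
&&u&=0&&\text{on }\pa\Omega.
\end{aligned}
\end{equation}
The bulk and surface stresses are $S=2\mu_b\,Du-\pi I$ and
$\Sigma=2\mu\,\D u-q\,g$, with constant viscosities $\mu_b,\mu>0$ and pressures
$\pi,q$. We write $g$ for the metric of the membrane, $k=-d\nu_t$ for its second
fundamental form, $H$ for the trace of $k$, and $K$ for the Gauss curvature. The
tensors $Du$ and $\D u$ are the symmetric parts of $\nabla u$ and of
$\nabla^gv-w\,k$. The surface divergence is denoted by $\DIV$, so that
$\DIV u=\Div_gv-w\,H$, and $[\![S]\!]$ is the outer minus the inner limit of
$S$.\footnote{This is the sign for which the energy identity of \cite{lengeler}
holds.} The driving force
\[G=\kappa\big(\Delta_gH+H(H^2/2-2K)+C_0(2K-HC_0/2)\big)\]
comes from the \emph{Canham-Helfrich energy}
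\[F(\Gamma)=\frac\kappa2\int_\Gamma(H-C_0)^2\,dA,\qquad\kappa>0,\quad C_0\in\R.\]
More precisely, the first variations of $F$, of the area, and of the enclosed
volume under a normal velocity $w$ are
\begin{equation}\label{first}
\int_\Gamma G\,w\,dA,\qquad-\int_\Gamma H\,w\,dA,\qquad\int_\Gamma w\,dA.
\end{equation}

Call a field $z\in H^1_0(\Omega;\R^3)$ \emph{admissible} for a given surface if
$\Div z=0$ and if the trace of $z$ on the surface is of class $H^1$ with
$\DIV z=0$. Multiplying \eqref{model} by a field $z$ admissible for $\Gamma_t$
and integrating by parts removes both pressures and leaves
\begin{equation}\label{weak}
\B(u,z):=2\mu_b\int_\Omega\langle Du,Dz\rangle\,dx
+2\mu\int_{\Gamma_t}\langle\D u,\D z\rangle\,dA
=-\int_{\Gamma_t}G\,z\cdot\nu_t\,dA.
\end{equation}
This identity expresses the gradient structure found in \cite{stokes}: the flow
decreases $F$ on the set $N$ of surfaces whose components have prescribed areas
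and enclosed volumes.

K\"ohne and Lengeler \cite{KL} showed that \eqref{model} is locally well-posed
near any smooth surface none of whose components is a round sphere. If such a
surface is a local minimizer of $F$ in $N$, then, by the main theorem of Lengeler
\cite{lengeler}, solutions starting close to it in $N$ are global, stay close,
and converge at an algebraic rate to a surface of the same energy. We give a short
proof of this result, Theorem \ref{main} below. Like \cite{lengeler}, and like
\cite{CFS} for the Willmore flow, we follow the method of \L ojasiewicz
\cite{loja} and Simon \cite{simon}: a gradient inequality bounds the length of an
orbit in a weak norm, and this bound is then transferred to the phase space. We
simplify the three steps which take up most of the work.

The first is the transfer to the phase space. In \cite{lengeler} it rests on a
bound in a higher norm, obtained by going through the linear theory and the fixed
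point argument of \cite{KL} again in time-weighted spaces. No such bound is
needed. Averaged over the starting time, the Lipschitz estimate which is already
part of well-posedness shows that solutions close in $L_2$ are close in the phase
space (Lemma \ref{transfer}). This one estimate gives both stability and
convergence. The averaging device is borrowed from the method of
$\ell$-trajectories of M\'alek and Pra\v z\'ak \cite{MP}.

The second is the gradient inequality on $N$. Lengeler builds an analytic chart
for $N$, extends its differential to weaker spaces, computes the second variation,
and checks the hypotheses of a theorem of Chill \cite{chill}. Rupp \cite{rupp}
developed the approach by charts into a general theorem on constraints of finite
codimension, from which our Theorem \ref{ls} could also be deduced; see
\cite{DRSS} for an extension to Banach manifolds. We treat the Lagrange
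multipliers as additional unknowns instead, as is done in nonconvex optimization
(see, for instance, \cite{LP}). The Lagrangian is unconstrained, and Simon's
reduction to finite dimensions, which we include, takes a few lines.

The third is the comparison of the gradient of $F$ with the dissipation, which
\cite{lengeler} takes from the theory of the Stokes-type system on varying
surfaces in \cite{stokes}. We insert into \eqref{weak} a test field constructed by
standard means on the fixed reference configuration (Lemma \ref{test}). As a
result, the only theorem about \eqref{model} that we quote is the one from
\cite{KL} which defines the flow.

Section \ref{sec:ls} contains the gradient inequality, and Section \ref{sec:stab}
the stability theorem.

We use the following notation. From now on $\Gamma\subset\Omega$ is a fixed
smooth, closed, embedded surface with outer unit normal $\nu$ and metric $g$.
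\emph{None of its components $\Gamma^1,\ldots,\Gamma^m$ is a round sphere.}
Function spaces are taken over $\Gamma$ unless a domain is indicated; $W^s_p$ are
the Sobolev-Slobodetskij spaces, $H^s=W^s_2$, and $H^{-1}=(H^1)'$. We fix
$p\in(3,\infty)\setminus\{4\}$, put
\[X:=W^{5-4/p}_p\hookrightarrow C^3,\qquad X_1:=W^{5-1/p}_p\hookrightarrow C^4,\]
and write $\bar B_\rho$ for the closed ball of radius $\rho$ about $0$ in $X$.
Constants $c>0$ may change from line to line. They depend only on $\Gamma$,
$\Omega$, $p$, and the material parameters.

\section{\L ojasiewicz-Simon Inequality}\label{sec:ls}
Let $U$ be a small open ball about $0$ in $H^3\hookrightarrow C^1$. For $h\in U$
the map $\phi_h(x):=x+h(x)\nu(x)$ parametrizes an embedded surface
$\Gamma_h\subset\Omega$, and we use it to identify functions on $\Gamma_h$ with
functions on $\Gamma$. Quantities belonging to $\Gamma_h$ carry the index $h$, and
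the area element of $\Gamma_h$ is $J_h\,dA$. We set
\[E(h):=F(\Gamma_h)-F(\Gamma).\]
For $i=1,\ldots,m$ let $f_i(h)$ and $f_{m+i}(h)$ be the changes of area and of
enclosed volume in passing from $\Gamma^i$ to $\phi_h(\Gamma^i)$. With $N$ chosen
to contain $\Gamma$, the condition $\Gamma_h\in N$ reads $f(h)=0\in\R^{2m}$.

\begin{lemma}\label{analytic}
If $U$ is small enough, the functions $E,f_j:U\to\R$ are analytic, and their
derivatives $E',f_j'$ are analytic maps from $U$ to $H^{-1}$. The operators
$E''(0)-\kappa\Delta_g^2$ and $f_j''(0)$ are compact from $H^3$ to $H^{-1}$.
\end{lemma}
\begin{proof}
In two dimensions $H^1\hookrightarrow L_6$, and multiplication
$H^2\times H^j\to H^j$ is continuous for $j=0,1,2$ and, by duality, for $j=-1$.
The differential $d\phi_h\in H^2$ is affine in $h$. The function $J_h^2$ is a
polynomial in $d\phi_h$ and is close to $1$ in the Banach algebra $H^2$, so
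$J_h^{\pm1}\in H^2$ are analytic in $h$ by the binomial series. The same follows
for $g_h^{-1}$, $\nu_h$, and $a_h:=J_h\,\nu\cdot\nu_h$, which are polynomials in
$d\phi_h$ and $J_h^{\pm1}$ with smooth coefficients. Hence the Weingarten map of
$\Gamma_h$, which involves one derivative of $\nu_h$, and its trace $H_h$ are
analytic with values in $H^1$. Now
\[G_h=\kappa\,J_h^{-1}\Div_g\big(J_h\,g_h^{-1}dH_h\big)+Q_h,\]
where $Q_h\in L_2$ is a cubic polynomial in the Weingarten map. So $G_h$ is
analytic with values in $H^{-1}$.

Energy, area, and volume are the integrals of $\frac\kappa2(H_h-C_0)^2J_h$, $J_h$,
and $\frac13\phi_h\cdot\nu_h\,J_h$, and are therefore analytic. A variation $\eta$
of $h$ has normal velocity $w=\eta\,\nu\cdot\nu_h$. Thus \eqref{first} gives
\begin{equation}\label{derivatives}
E'(h)=a_hG_h,\qquad f_i'(h)=-1_{\Gamma^i}\,a_hH_h,\qquad
f_{m+i}'(h)=1_{\Gamma^i}\,a_h
\end{equation}
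for smooth $h$, and by density for all $h\in U$. These maps are analytic into
$H^{-1}$.

Finally, $a_h$, $J_h$, and $g_h$ involve at most first derivatives of $h$, we have
$a_0=J_0=1$, and the linearization of $H_h$ at $h=0$ has principal part
$\Delta_g$. Hence $E''(0)-\kappa\Delta_g^2$ and $f_j''(0)$ are differential
operators of order at most three with smooth coefficients. They map $H^3$
boundedly into $L_2$, which embeds compactly into $H^{-1}$.
\end{proof}

By Alexandrov's theorem \cite{alexandrov}, a closed, connected, embedded surface
of constant mean curvature is a round sphere. So $H$ is non-constant on each
$\Gamma^i$, and by \eqref{derivatives} the functionals $f_j'(0)$ are linearly
independent. We call $\Gamma$ \emph{stationary} if
\begin{equation}\label{stationary}
E'(0)+\lambda^0\cdot f'(0)=0\quad\text{for some }\lambda^0\in\R^{2m}.
\end{equation}
The variations which respect the constraints to first order form the space
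\[Y_h:=\{\eta\in H^1\,|\,\langle f_j'(h),\eta\rangle=0\text{ for }j=1,\ldots,2m\},\]
which we equip with the norm of $H^1$.

\begin{theorem}[\L ojasiewicz-Simon inequality]\label{ls}
If $\Gamma$ is stationary, there are $\theta\in(0,1/2)$ and $c>0$ such that
\[|E(h)|^{1-\theta}\le c\,\|E'(h)\|_{Y_h'}\]
for all sufficiently small $h\in H^3$ with $f(h)=0$.
\end{theorem}

We start from \L ojasiewicz's theorem \cite{loja}: if $\ell$ is real analytic near
$0\in\R^n$ and $\ell(0)=0$, then $|\ell|^{1-\theta}\le c\,|\nabla\ell|$ near $0$
for some $\theta\in(0,1/2]$. Since $\theta$ may be decreased, we can take
$\theta<1/2$. The following consequence is well known. Its proof is Simon's
argument \cite{simon}, essentially in the form given in \cite{jendoubi,FM}.

\begin{proposition}\label{abstract}
Let $V$ and $W\hookrightarrow V'$ be Hilbert spaces. Let $\Lag$ be a real analytic
function near $0\in V$ whose derivative $\Lag'$ is analytic with values in $W$.
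Suppose that $\Lag(0)=0$, that $\Lag'(0)=0$, and that $\Lag''(0):V\to W$ is the
sum of an isomorphism and a compact operator. Then there are $\theta\in(0,1/2)$
and $c>0$ such that $|\Lag(x)|^{1-\theta}\le c\,\|\Lag'(x)\|_W$ near $0$.
\end{proposition}
\begin{proof}
Compact operators between Hilbert spaces are norm limits of operators of finite
rank. So there is a bounded operator $R:V\to W$ with finite-dimensional range $Z$
such that $\Lag''(0)+R$ is an isomorphism. By the analytic inverse function
theorem \cite[\S15]{deimling}, $\Lag'+R$ has an analytic local inverse $\Psi$ with
$\Psi(0)=0$. Put $\ell:=\Lag\circ\Psi|_Z$.

For small $x$ let $\delta:=\|\Lag'(x)\|_W\le1$ and $\bar x:=\Psi(Rx)$. Since
$x=\Psi(Rx+\Lag'(x))$ and $\Psi$ is Lipschitz near $0$, we have
$\|x-\bar x\|_V\le c\,\delta$. As $\Lag'$ is Lipschitz near $0$ as well,
$\|\Lag'\|_W\le c\,\delta$ on the segment from $x$ to $\bar x$. The mean value
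theorem and the chain rule now give
\[|\Lag(x)-\ell(Rx)|\le c\,\delta^2,\qquad|\nabla\ell(Rx)|\le c\,\delta.\]
By \L ojasiewicz's theorem for $\ell$, we obtain
$|\Lag(x)|\le c\,\delta^2+c\,\delta^{1/(1-\theta)}\le c\,\delta^{1/(1-\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ls}]
Let $V:=H^3\times\R^{2m}$, $W:=H^{-1}\times\R^{2m}$, and
\[\Lag(h,\lambda):=E(h)+\lambda\cdot f(h),\quad\text{so that}\quad
\Lag'(h,\lambda)=\big(E'(h)+\lambda\cdot f'(h),\,f(h)\big).\]
Both vanish at $(0,\lambda^0)$. By Lemma \ref{analytic} they are analytic, and
$\Lag''(0,\lambda^0)$ is a compact perturbation of the isomorphism
$(\eta,\xi)\mapsto(\kappa(1-\Delta_g)^2\eta,\xi)$. Proposition \ref{abstract},
applied at this point, yields
\begin{equation}\label{lagr}
|E(h)|^{1-\theta}\le c\,\|E'(h)+\lambda\cdot f'(h)\|_{H^{-1}}
\end{equation}
whenever $(h,\lambda)$ is close to $(0,\lambda^0)$ and $f(h)=0$.

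It remains to choose $\lambda$. Take $\zeta_j\in H^1$ with
$\langle f_i'(0),\zeta_j\rangle=\delta_{ij}$. For small $h$, inverting the matrix
$\langle f_i'(h),\zeta_j\rangle$ produces $\zeta_j(h)\in H^1$, continuous in $h$,
with $\langle f_i'(h),\zeta_j(h)\rangle=\delta_{ij}$. Set
$\lambda_j(h):=-\langle E'(h),\zeta_j(h)\rangle$. Then $\lambda(h)\to\lambda^0$ as
$h\to0$, by \eqref{stationary}, and for every $\eta\in H^1$
\[\big\langle E'(h)+\lambda(h)\cdot f'(h),\eta\big\rangle
=\Big\langle E'(h),\,\eta-\sum_j\langle f_j'(h),\eta\rangle\,\zeta_j(h)\Big\rangle.\]
The test function on the right lies in $Y_h$ and has norm at most
$c\,\|\eta\|_{H^1}$. So the claim follows from \eqref{lagr} with
$\lambda=\lambda(h)$.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}
By a \emph{solution} on $[0,T]$ we mean, as in \cite{KL}, a function
\[h\in W^1_p\big((0,T),W^{2-1/p}_p\big)\cap L_p\big((0,T),X_1\big)\]
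such that the surfaces $\Gamma_t=\Gamma_{h(t)}$ lie in a fixed tubular
neighbourhood of $\Gamma$ and move according to \eqref{model}. The fields are
required to satisfy $\int_\Omega\pi\,dx=0$, and the norms of $u$ in
$W^2_p(\Omega\setminus\Gamma_t)$, of $v$ in $W^2_p(\Gamma_t)$, of $\pi$ in
$W^1_p(\Omega\setminus\Gamma_t)$, and of $q$ in $W^1_p(\Gamma_t)$ must belong to
$L_p(0,T)$. The space displayed above embeds into $C([0,T],X)$; see
\cite[Theorem III.4.10.2]{amann}. Solutions can be restricted, translated in time,
and concatenated. The next statement is \cite[Theorem 1.1]{KL} combined with this
embedding.

\begin{theorem}[K\"ohne-Lengeler]\label{wp}
There are $\rho,T>0$ and $\Lambda\ge1$ such that each $h_0\in\bar B_\rho$ is the
initial value of exactly one solution on $[0,T]$, and any two of these solutions
satisfy
\begin{equation}\label{lip}
\|h-\tilde h\|_{C([0,T],X)}+\|h-\tilde h\|_{L_p((0,T),X_1)}
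\le\Lambda\,\|h(0)-\tilde h(0)\|_X.
\end{equation}
\end{theorem}

We keep $T$ and $\Lambda$ fixed and decrease $\rho$ when convenient. The following
lemma takes the place of parabolic regularization.

\begin{lemma}\label{transfer}
There is an $\alpha\in(0,1)$ such that any two solutions $h,\tilde h$ on $[0,T]$
with values in $\bar B_\rho$ satisfy
\[\|h(T)-\tilde h(T)\|_X\le c\sup_{0\le s\le T}\|h(s)-\tilde h(s)\|_{L_2}^\alpha.\]
\end{lemma}
\begin{proof}
Interpolating $X$ between $L_p$ and $X_1$, and $L_p$ between $L_2$ and
$L_\infty\supset X_1$, we find an $\alpha\in(0,1)$ with
$\|\cdot\|_X\le c\,\|\cdot\|_{X_1}^{1-\alpha}\|\cdot\|_{L_2}^\alpha$. Extend both
solutions to $[0,2T]$ by Theorem \ref{wp}, and let $r:=h-\tilde h$. Applying
\eqref{lip} to $h(s+\cdot)$ and $\tilde h(s+\cdot)$ gives
\[\|r(T)\|_X\le\Lambda\,\|r(s)\|_X
\le c\,\|r(s)\|_{X_1}^{1-\alpha}\,\|r(s)\|_{L_2}^\alpha\]
for almost all $s\in(0,T)$. Now average over $s$. The integral of
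$\|r(s)\|_{X_1}^{1-\alpha}$ is bounded by a constant, by H\"older's inequality,
because $\|r\|_{L_p((0,T),X_1)}\le2\Lambda\rho$ according to \eqref{lip}.
\end{proof}

The next lemma will show that the dissipation controls both $\pa_th$ and $E'(h)$.
Here admissibility and the form $\B$ refer to the surface $\Gamma_h$.

\begin{lemma}\label{test}
If $\rho$ is small enough, the following holds for all $h\in\bar B_\rho$.
\begin{itemize}
\item[(i)] Every admissible $z$ satisfies $\|z\|_{L_2(\Gamma_h)}^2\le c\,\B(z,z)$.
\item[(ii)] For every $\eta\in Y_h$ there is an admissible $z$ with
$z\cdot\nu_h=\eta\,\nu\cdot\nu_h$ on $\Gamma_h$ and
$\B(z,z)\le c\,\|\eta\|_{H^1}^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a smooth cut-off function $\chi$ with small support and $\chi(0)=1$. Define
$\Phi(x+s\,\nu(x)):=x+(s+\chi(s)h(x))\,\nu(x)$ near $\Gamma$, and let $\Phi$ be
the identity elsewhere. For small $\rho$ this is a diffeomorphism of $\bar\Omega$
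which extends $\phi_h$ and is uniformly close to the identity in $C^3$.

(i) For solenoidal $z\in H^1_0(\Omega;\R^3)$, integration by parts gives
$2\int_\Omega|Dz|^2\,dx=\int_\Omega|\nabla z|^2\,dx$. The claim follows from
Poincar\'e's inequality and the trace theorem on $\Gamma$, applied to
$z\circ\Phi$.

(ii) Let $w:=\eta\,\nu\cdot\nu_h$. By \eqref{derivatives}, the condition
$\eta\in Y_h$ says that $J_hwH_h$ and $J_hw$ have integral zero over each
$\Gamma^i$. So we can solve $\Delta_g\psi=J_hwH_h$ on $\Gamma$ with
$\|\psi\|_{H^2}\le c\,\|\eta\|_{L_2}$. The field
\[b:=d\phi_h\big(J_h^{-1}\grad_g\psi\big)+w\,\nu_h\]
on $\Gamma_h$ then satisfies $\DIV b=J_h^{-1}\Delta_g\psi-wH_h=0$ and
$\|b\|_{H^1}\le c\,\|\eta\|_{H^1}$.

To extend $b$, let $M:=\det(d\Phi)\,(d\Phi)^{-1}$. The Piola transform
$z\mapsto M\,(z\circ\Phi)$ and its inverse preserve solenoidal fields, and on
$\Gamma$ we have $Mb\cdot\nu=J_h\,b\cdot\nu_h=J_hw$. Thus $Mb$ has zero flux
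through each $\Gamma^i$. On a bounded Lipschitz domain, any $H^{1/2}$ boundary
field of zero total flux has a solenoidal extension whose $H^1$-norm is bounded by
a constant times the norm of the data \cite[Lemma I.2.2]{GR}. We use this in each
component of the fixed set $\Omega\setminus\Gamma$, with data $Mb$ on $\Gamma$ and
$0$ on $\pa\Omega$. The result is a solenoidal $\hat z\in H^1_0(\Omega;\R^3)$ with
trace $Mb$ on $\Gamma$ and $\|\hat z\|_{H^1(\Omega)}\le c\,\|\eta\|_{H^1}$. Then
$z:=(M^{-1}\hat z)\circ\Phi^{-1}$ is admissible with trace $b$ on $\Gamma_h$, and
\[\B(z,z)\le c\,\|z\|_{H^1(\Omega)}^2+c\,\|b\|_{H^1}^2\le c\,\|\eta\|_{H^1}^2.
\qedhere\]
\end{proof}

We come to the stability theorem. Recall that $\Gamma$ is smooth and has no round
sphere among its components.

\begin{theorem}[Lengeler]\label{main}
Suppose that $\Gamma$ is a local minimizer of $F$ in $N$, in the sense that
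$F(\Gamma_h)\ge F(\Gamma)$ for all sufficiently small $h\in X$ with
$\Gamma_h\in N$. Then there are $c,\beta>0$, and for every $\sigma>0$ there is an
$\epsilon>0$, with the following property. If $h_0\in\bar B_\epsilon$ and
$\Gamma_{h_0}\in N$, then the solution $h$ with $h(0)=h_0$ is global, and
\[\|h(t)\|_X\le\sigma,\qquad\|h(t)-h_\infty\|_X\le c\,t^{-\beta}
\qquad\text{for all }t>0,\]
where $h_\infty\in\bar B_\sigma$ satisfies $\Gamma_{h_\infty}\in N$ and
$F(\Gamma_{h_\infty})=F(\Gamma)$.
\end{theorem}

\begin{remark}
In \cite{lengeler} minimality refers to the topology of $H^{7/2}$, and $h_0$ and
$h_\infty$ lie in a coordinate neighbourhood of $0$ in $\{f=0\}\subset H^{7/2}$.
Since $X\hookrightarrow H^{7/2}$ and $\sigma$ may be decreased, that formulation
is contained in the one above.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The $f_j'(0)$ are linearly independent, so the Lagrange multiplier rule in $X$
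gives \eqref{stationary}, that is, $G=\lambda^0_iH-\lambda^0_{m+i}$ on $\Gamma^i$.
Therefore $h\equiv0$ is a solution: take $u=0$ and locally constant pressures with
$q=-\lambda^0_i$ and $[\![\pi]\!]=\lambda^0_{m+i}$ on $\Gamma^i$. We choose $\rho$
so small that on $\bar B_\rho$ Theorem \ref{ls} and Lemma \ref{test} apply,
$\nu\cdot\nu_h\ge1/2$, and $f(h)=0$ implies $0\le E(h)\le c\,\|h\|_X$. We may
assume $\sigma\le\rho\le1$.

\emph{Step 1: the length of an orbit in $L_2$.} Let $h$ be a solution on any
interval $[0,T']$, with values in $\bar B_\rho$ and with $f(h(0))=0$. Its normal
velocity is $w=u\cdot\nu_h=\pa_th\,\nu\cdot\nu_h$. Since $h$ is continuous in
$H^3$ and $\pa_th$ is integrable in $H^1$, Lemma \ref{analytic} and mollification
in time show that $f(h(t))$ and $e(t):=E(h(t))$ are absolutely continuous and obey
the chain rule. On each component of $\Gamma_t$ the integrals of $w$ and of $wH$
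vanish, because $\Div u=0$ and $\DIV u=0$. Hence $f(h(t))=0$ and $e(t)\ge0$
throughout.

Let $P:=\B(u,u)^{1/2}$. For almost all $t$ we have
\begin{equation}\label{three}
\dot e=-P^2,\qquad\|\pa_th\|_{L_2}\le c\,P,\qquad e^{1-\theta}\le c\,P.
\end{equation}
The first relation is \eqref{weak} with $z=u$, and the second follows from Lemma
\ref{test} (i). The third follows from Theorem \ref{ls}, since for $\eta\in Y_h$
and $z$ as in Lemma \ref{test} (ii)
\[|\langle E'(h),\eta\rangle|=\Big|\int_{\Gamma_t}G\,z\cdot\nu_t\,dA\Big|
=|\B(u,z)|\le c\,P\,\|\eta\|_{H^1}.\]
As long as $e>0$, \eqref{three} implies
\[-\frac d{dt}e^\theta=\theta\,e^{\theta-1}P^2\ge\frac1c\,\|\pa_th\|_{L_2},\qquad
\frac d{dt}e^{2\theta-1}=(1-2\theta)\,e^{2\theta-2}P^2\ge\frac1c.\]
If $e$ reaches $0$, then from that time on $e=0$, $P=0$, and $h$ is constant. In
either case integration yields, with $c$ independent of $T'$,
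\begin{equation}\label{length}
\|h(t)-h(s)\|_{L_2}\le c\,e(s)^\theta,\qquad e(t)\le c\,t^{-1/(1-2\theta)}
\qquad(0\le s<t\le T').
\end{equation}

\emph{Step 2: stability.} Let $\epsilon\le\sigma/\Lambda$. Suppose that the
solution starting at $h_0$ exists up to time $nT$ and that
$\|h(jT)\|_X\le\sigma/\Lambda$ for $j=0,\ldots,n$; this is true for $n=0$. By
Theorem \ref{wp} with $\tilde h=0$, the solution extends to $[0,(n+1)T]$ and takes
its values in $\bar B_\sigma$. On this interval \eqref{length} gives
$\|h(t)\|_{L_2}\le\|h_0\|_{L_2}+c\,E(h_0)^\theta\le c\,\epsilon^\theta$. Lemma
\ref{transfer}, applied to $h(nT+\cdot)$ and $0$, now shows that
\[\|h((n+1)T)\|_X\le c\,\epsilon^{\alpha\theta}\le\sigma/\Lambda\]
if $\epsilon$ is small, independently of $n$. By induction, $h$ is global and
stays in $\bar B_\sigma$.

\emph{Step 3: convergence.} Let $t'\ge t\ge2T$. We apply Lemma \ref{transfer} to
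the translates $h(t'-T+\cdot)$ and $h(t-T+\cdot)$. Together with \eqref{length}
and the monotonicity of $e$, this gives
\[\|h(t')-h(t)\|_X\le c\,e(t-T)^{\alpha\theta}\le c\,t^{-\beta},\qquad
\beta:=\frac{\alpha\theta}{1-2\theta}.\]
So $h(t)$ converges in $X$ to some $h_\infty\in\bar B_\sigma$ at the asserted
rate. For $t<2T$ the estimate holds after enlarging $c$, because
$\|h(t)-h_\infty\|_X\le2\rho$. By continuity, $f(h_\infty)=0$ and
$E(h_\infty)=\lim_{t\to\infty}e(t)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alexandrov} A.~D. Alexandrov, \emph{A characteristic property of
spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{amann} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems,
Vol.~I}, Birkh\"auser, 1995.

\bibitem{chill} R.~Chill, \emph{On the \L ojasiewicz-Simon gradient inequality},
J. Funct. Anal. \textbf{201} (2003), 572--601.

\bibitem{CFS} R.~Chill, E.~Fa\v sangov\'a, and R.~Sch\"atzle, \emph{Willmore
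blowups are never compact}, Duke Math. J. \textbf{147} (2009), 345--376.

\bibitem{DRSS} A.~Dall'Acqua, F.~Rupp, R.~Sch\"atzle, and M.~Schlierf,
\emph{Stability of the free boundary Willmore problem}, arXiv:2601.18388 (2026).

\bibitem{deimling} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer,
1985.

\bibitem{FM} P.~M.~N. Feehan and M.~Maridakis, \emph{\L ojasiewicz-Simon gradient
inequalities for analytic and Morse-Bott functions on Banach spaces}, J. Reine
Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{GR} V.~Girault and P.-A. Raviart, \emph{Finite Element Methods for
Navier-Stokes Equations}, Springer, 1986.

\bibitem{jendoubi} M.~A. Jendoubi, \emph{A simple unified approach to some
convergence theorems of L.~Simon}, J. Funct. Anal. \textbf{153} (1998), 187--202.

\bibitem{KL} M.~K\"ohne and D.~Lengeler, \emph{Local well-posedness for
relaxational fluid vesicle dynamics}, J. Evol. Equ. \textbf{18} (2018);
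arXiv:1512.02941.

\bibitem{stokes} D.~Lengeler, \emph{On a Stokes-type system arising in fluid
vesicle dynamics}, arXiv:1506.08991 (2015).

\bibitem{lengeler} D.~Lengeler, \emph{Asymptotic stability of local Helfrich
minimizers}, Interfaces Free Bound. \textbf{20} (2018), 533--550. Our comparisons
refer to the version arXiv:1510.01521.

\bibitem{LP} G.~Li and T.~K. Pong, \emph{Global convergence of splitting methods
for nonconvex composite optimization}, SIAM J. Optim. \textbf{25} (2015),
2434--2460.

\bibitem{loja} S.~\L ojasiewicz, \emph{Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees
Partielles (Paris, 1962), CNRS, 1963, 87--89.

\bibitem{MP} J.~M\'alek and D.~Pra\v z\'ak, \emph{Large time behavior via the
method of $\ell$-trajectories}, J. Differential Equations \textbf{181} (2002),
243--279.

\bibitem{rupp} F.~Rupp, \emph{On the \L ojasiewicz-Simon gradient inequality on
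submanifolds}, J. Funct. Anal. \textbf{279} (2020), 108708.

\bibitem{simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math. (2)
\textbf{118} (1983), 525--571.
\end{thebibliography}
\end{document}
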